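\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{No endless stuttering in the 3 and 4 body problems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coplanar instants of a bounded zero angular momentum motion of four gravitating
bodies spell out a sequence in seven letters. Montgomery asked whether every sequence
occurs. We show that the answer is no, for every choice of masses: the lightest body
cannot keep passing through the triangle of the other three unless another kind of
coplanarity intervenes, and this must happen within an explicit time. The same holds for
$d+1$ bodies in $d$-space. For three bodies with zero angular momentum and negative
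energy we show that no syzygy sequence is eventually constant, which answers
Montgomery's older questions on bi-infinite and periodic syzygy sequences, again for all
masses. We also find exactly the masses for which a letter can be repeated arbitrarily
often. When one mass dominates, there are finite words which no solution spells. The
proof rests on a scalar Riccati inequality which survives the passage of a body through
the opposite face. Its unknown is the logarithmic growth rate of the volume, corrected by
the value of a two-person zero-sum game.
\end{abstract}

\maketitle

\section{Results.}

Let four point masses move in space under Newtonian gravity with zero angular momentum.
Montgomery \cite{Osc} proved that if the motion is bounded and lasts forever, then the
bodies become coplanar infinitely often. A generic coplanar configuration is of one of
seven types. Either one body lies inside the triangle of the others (four types), or the
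bodies form a convex quadrilateral (three types). Listing the types as they occur gives a
sequence in a seven letter alphabet. Does every sequence arise from such a motion? This
is question Q1 of \cite{Osc}.

\begin{theorem}\label{thmA}
Take any four positive masses, and let body $0$ be a lightest one. Along any bounded zero
angular momentum solution defined on $[0,\infty)$ there are arbitrarily late coplanar
instants at which body $0$ is not inside the triangle of the other three. So no sequence
which ends in endless repetition of the letter ``$0$ is inside'' is realized.
\end{theorem}

Theorem \ref{thmA} comes from a finite time statement, valid in every dimension
$d\ge2$. Consider bodies $q_0,\dots,q_d\in\R^d$ with masses $m_a>0$, total mass $M$ and
mutual distances $r_{ab}$. We use units in which the gravitational constant is $1$.
Solutions are collision-free on their interval of definition. As in \cite{Osc}, a
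\emph{degeneration instant} is a time at which the bodies lie in an affine hyperplane.

\begin{definition}
A degeneration instant is a \emph{piercing} if $q_1,\dots,q_d$ are affinely independent
and $q_0$ lies in the relative interior of their convex hull.
\end{definition}

Our hypothesis on the piercing body is
\begin{equation}\label{mass}
d=2,\qquad\text{or}\qquad
\Big(1+\frac{m_0}{m_a}\Big)\Big(1+\frac{m_0}{m_b}\Big)\le 9
\quad\text{for all } 1\le a<b\le d .
\end{equation}
It holds if $m_0\le 2m_a$ for all $a$. In particular a lightest body always satisfies it.

\begin{theorem}\label{thmB}
Assume \eqref{mass}, and take a zero angular momentum solution for $d+1$ bodies in
$\R^d$.
\begin{itemize}
\item[(a)] If all $r_{ab}\le c$ during a closed time interval of length
$\pi(c^3/M)^{1/2}$, then this interval contains a degeneration instant which is not a
piercing.
\item[(b)] If the solution is defined for all real times, then, bounded or not, it has a
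degeneration instant which is not a piercing.
\item[(c)] Suppose the solution does not lie in a fixed hyperplane. If $N$ consecutive
degeneration instants are piercings, and $0<c'\le r_{ab}\le c$ from the first of them to
the last, then $N\le d\,\lceil (c/c')^{3/2}\rceil$.
\end{itemize}
\end{theorem}

{\sc Remark.} The time in (a) is the time within which \cite[Proposition 5.1]{Osc}
produces a degeneration of unspecified type. By (c), the solutions which are bounded and
stay away from collisions realize only a null set of sequences, for the measure which
makes the letters independent and equally likely.

{\sc One more body.} Part (a) applies to solutions lying in a fixed hyperplane. Thus in
the \emph{planar} 4 body problem, and in the \emph{spatial} 5 body problem, a lightest
body cannot stay inside the simplex of the others for a time $\pi(c^3/M)^{1/2}$ if the
angular momentum is zero and all $r_{ab}\le c$.

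{\sc Zero angular momentum is needed.} Let three equal masses form a rotating
equilateral triangle, and let a fourth move on its axis. Modulo rotation this system has
two degrees of freedom, and its amended potential has a strict minimum at the planar
relative equilibrium. Nearby nonplanar solutions are bounded, and all their coplanar
instants are piercings.

{\sc Three bodies.} For $d=2$ a degeneration instant is called a \emph{syzygy}, and its
type is the label of the middle body. A run of consecutive syzygies of one type is a
\emph{stutter}. We exclude solutions which are collinear for all time. Problem 4 of the
list of Albouy, Cabral and Santos \cite{ACS}, due to Montgomery, poses three questions
about zero angular momentum and negative energy. The first is whether each bi-infinite
sequence belongs to a collision-free solution. The second is whether each periodic
sequence belongs to a periodic solution. The third is whether each finite sequence
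belongs to a solution which begins and ends in equilateral triple collision. The first
two have the answer no for all masses. Write $I=r^2$ for the moment of inertia about the
center of mass.

\begin{theorem}\label{thmC}
For any three positive masses, no solution with zero angular momentum and energy $h<0$
has an infinite stutter. There is a constant $C$, depending only on the masses, such that
during any stutter of length $N\ge C$ we have $\min r\le C|h|^{-1}e^{-N/C}$.
\end{theorem}

Here the solution need not be bounded or defined for all time.

To treat finite stutters, take Euler's collinear central configuration with body $0$ in
the middle. At this configuration the operator $A$ of equation \eqref{newton} below has
two eigenvalues $\lambda<\nu$. Their ratio $\kappa=\nu/\lambda$ depends only on the
masses.

\begin{theorem}\label{thmD}
Among solutions with zero angular momentum and negative energy, the lengths of the
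stutters of type $0$ are bounded if and only if $\kappa\le 9/8$. This condition holds
whenever $m_0\ge33(m_1+m_2)$. If $m_1=m_2$ it holds exactly when $m_0\ge \frac{55}{4}m_1$.
\end{theorem}

So if $\kappa\le9/8$, as for the Sun and any two planets, some finite word $00\cdots0$
appears in no such solution. For these masses the third question also has the answer no,
and the sequences which do occur form a nowhere dense null set.

The key ingredient is the following function on phase space. A configuration is a linear
map $X$ from a $d$-dimensional Euclidean space $L$ to $\R^d$ (section \ref{setup}). Its
kernel consists of the affine relations among the bodies. There is a simplicial cone
$K\subset L$ such that the piercings are the instants when $\ker X$ is a line through the
interior of $K$. Away from degeneration, zero angular momentum says that
$P=X^{-1}\dot X$ is symmetric.

\begin{definition}\label{deftheta}
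For a symmetric operator $P$ on $L$ put
$$F(P)=\max_{x\in K\setminus 0}\ \min_{y\in K\setminus 0}\
\frac{\langle Px,y\rangle}{\langle x,y\rangle},
\qquad
\theta=\frac{\tr P-F(P)}{d-1}.$$
\end{definition}

\begin{proposition}\label{basic} [Main computation.]
Assume \eqref{mass}. Along a zero angular momentum solution not lying in a fixed
hyperplane, $\theta(t)$ is locally Lipschitz between degeneration instants and extends
smoothly across every piercing. Almost everywhere,
$$\dot\theta\le-\theta^2-M\min_{a<b} r_{ab}^{-3}.$$
If $d=2$ then $\theta=\dot r/r$ at each piercing.
\end{proposition}

\section{Motivation and main ideas.}

The hope of coding three-body motions by their syzygies goes back to \cite{Infinitely},
where bounded zero angular momentum solutions without triple collision were shown to have
infinitely many of them. Boundedness was replaced by negative energy in
\cite{OnlyLagrange}. Other proofs and time bounds are due to Fujiwara et al.\
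\cite{Fujiwara} and Tsygvintsev \cite{Ts1,Ts2}. These theorems, like that of \cite{Osc},
do not say which letters appear. For the $1/r^2$ potential with equal masses the coding
is understood, and bounded solutions do not stutter at all \cite{Pants}. Newtonian
solutions do stutter \cite{MMV}. Near equal masses they have stutters of any large
length, produced by spiraling about Euler's triple collision orbit
\cite{Devaney,Chaotic}. Moeckel and Montgomery \cite{MM} strung such stutters together to
realize every free homotopy class modulo rotations, at small nonzero angular momentum.
The threshold $\kappa=9/8$ is the classical threshold for this spiraling, and the
``only if'' half of Theorem \ref{thmD} is part of that picture. What we add is that long
stutters arise in no other way (Theorem \ref{structure}). Syzygy sequences have been
explored numerically by Tanikawa and Mikkola \cite{TM}. For equal masses dropped from
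rest, Link, Osburg, Scholz and Quaschner \cite{LOSQ} recently determined the first letter.

We write Newton's equations with the Wintner--Conley operator, following Albouy and
Chenciner \cite{AC}, and pass to a matrix Riccati equation for $P$. That equation was
applied to syzygies in \cite{Ts1,Ts2,LOSQ}. The number $F(P)$ is modeled on the growth
factor in von Neumann's model of an expanding economy \cite{vN2}.

{\sc Heuristics.} Think of a symmetric pyramid whose apex oscillates through its base.
With no rotation nothing holds the base open, so it collapses. In an asymmetric motion
the base can rotate, the apex carrying the opposite angular momentum. We must show that
this centrifugal support is never enough.

Each eigenvalue of $P$ obeys the inequality of Proposition \ref{basic}, and would blow up
if left alone. At a degeneration the lowest eigenvalue runs off to $-\infty$ and returns
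from $+\infty$ as the highest. In the symmetric pyramid it is always the axial eigenvalue
which does this. It then descends through the other eigenvalues, which never get their
turn. Without symmetry, eigenvalues avoid crossing, and there is no ``axial eigenvalue''
to follow. The game value $F$ stands in for it. It equals an eigenvalue whenever the
corresponding eigenvector lies in $K$. So it is the top eigenvalue just after a piercing
and the bottom eigenvalue just before the next one, and it varies continuously in
between. We think of $\theta$ as the growth rate of the base.

{\sc Key ingredients.} Let $(x,y)$ be a saddle point in Definition \ref{deftheta}.
\begin{itemize}
\item Fact 1. At a piercing the poles of $\tr P$ and $F(P)$ cancel.
\item Fact 2. The entries of $x$ and $y$ have matching signs, and still do after any two
bodies are merged. Hence the attraction of each pair can only lower $\theta$.
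\item Fact 3. The form $P-F(P)$ is not definite on the plane of $x$ and $y$. This
controls the centrifugal terms if any two vectors of $K$ make an angle of at most
$\arccos\frac13$, which is the inequality in \eqref{mass}. For $d=2$ no angle condition
is needed.
\end{itemize}

\section{Set-up.}\label{setup}

\subsection{Label space.}
Put the center of mass at the origin, and let
$$L=\Big\{x\in\R^{d+1}:\sum m_ax_a=0\Big\},\qquad \langle x,y\rangle=\sum m_ax_ay_a .$$
A configuration defines the map $X:L\to\R^d$, $Xx=\sum m_ax_aq_a$. Its transpose is
$X^tu=(u\cdot q_a)_a$, and $I=\tr X^tX$. Let $e_{ab}\in L$ have $a$th entry $1/m_a$, $b$th
entry $-1/m_b$, and other entries zero. Thus $\langle e_{ab},x\rangle=x_a-x_b$. Write
$f\otimes e$ for the map $x\mapsto\langle e,x\rangle f$. Newton's equations read
\begin{equation}\label{newton}
\ddot X=-XA,\qquad A=\sum_{a<b}m_am_b\,w_{ab}\;e_{ab}\otimes e_{ab},
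\end{equation}
with $w_{ab}=r_{ab}^{-3}$. Lagrange's identity is
\begin{equation}\label{lagrange}
\sum_{a<b}m_am_b\;e_{ab}\otimes e_{ab}=M\,\mathrm{Id}.
\end{equation}
The angular momentum is $\dot XX^t-X\dot X^t$.

The degeneration instants are those at which $X$ is not invertible. Set
$$K=\{x\in L: x_1\ge0,\dots,x_d\ge0\}.$$
An instant is a piercing exactly when $\ker X$ is spanned by an interior vector of $K$.
The cone $K$ is generated by $e_{10},\dots,e_{d0}$, and
$$\langle e_{a0},e_{b0}\rangle=\frac1{m_0}\quad(a\ne b),\qquad
|e_{a0}|^2=\frac1{m_0}+\frac1{m_a}.$$
So nonzero vectors of $K$ have positive inner product. The inequality in \eqref{mass}
says that $\langle e_{a0},e_{b0}\rangle\ge\frac13|e_{a0}||e_{b0}|$. By the triangle
inequality it gives
\begin{equation}\label{third}
\langle x,y\rangle\ge\tfrac13|x||y|\qquad\text{for all }x,y\in K .
\end{equation}

\subsection{Linear motions.}
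By a \emph{linear motion} we mean a solution $X(t)$ of \eqref{newton}, for arbitrary
smooth weights $w_{ab}(t)>0$, which has zero angular momentum and for which no $u\neq0$
has $X^tu\equiv0$. A zero angular momentum solution of Newton's equations which does not
lie in a fixed hyperplane is a linear motion. Where $X$ is invertible, the operator
$P=X^{-1}\dot X$ satisfies $X(P-P^t)X^t=0$. So $P$ is symmetric, and
\begin{equation}\label{riccati}
\dot P=-P^2-A .
\end{equation}
The next two lemmas are standard Sturm theory.

\begin{lemma}\label{pole}
Suppose that along a linear motion $\ker X(t_0)$ is spanned by a unit vector $n$. Then
$\det X$ has a simple zero at $t_0$. Near $t_0$ the operator $P(t)$ has a smooth unit
eigenvector $n(t)$, with $n(t_0)=n$, whose eigenvalue is $(t-t_0)^{-1}+O(1)$. The
restriction of $P(t)$ to $n(t)^\perp$ extends smoothly across $t_0$.
\end{lemma}

{\sc Proof.} At time $t_0$ let $u$ span $\ker X^t$. Then $X\dot X^tu=\dot XX^tu=0$, so
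$\dot X^tu=\alpha n$ for some $\alpha$. Here $\alpha\ne0$, since otherwise $X^tu\equiv0$
by \eqref{newton}. The adjugate of $X$ is $\gamma\, n\otimes u$ with $\gamma\neq0$. Hence
$(\adj X)\dot X=\alpha\gamma\, n\otimes n$, and its trace $\frac{d}{dt}\det X$ equals
$\alpha\gamma\ne0$. It follows that $Q(t)=(t-t_0)P(t)$ is smooth with
$Q(t_0)=n\otimes n$. The simple eigenvalue $1$ of $Q(t_0)$ continues smoothly, together
with its eigenvector $n(t)$. The restriction of $Q(t)$ to $n(t)^\perp$ vanishes at $t_0$,
so it is divisible by $t-t_0$. QED

\begin{lemma}\label{sturm}
Consider a linear motion on a time interval on which $\dim\ker X\le1$. Suppose either that
$A\le\Omega^2$ and the interval is shorter than $\pi/\Omega$, or that
$A\le\frac14(t-t_*)^{-2}$ for some $t_*$ outside the interval. Then the interval contains
at most $d$ degeneration instants.
\end{lemma}

{\sc Proof.} In both cases there is a positive function $f$ with $A\le-\ddot f/f$, namely
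a sinusoid or $|t-t_*|^{1/2}$. Put $g=\dot f/f$. The ordered eigenvalues $p$ of $P$ are
locally Lipschitz, and \eqref{riccati} gives $\frac{d}{dt}(p-g)\ge-(p+g)(p-g)$ almost
everywhere. So an eigenvalue which exceeds $g$ continues to do so. By Lemma \ref{pole},
at each degeneration one eigenvalue jumps from $-\infty$ to $+\infty$ while the others
stay finite. After $d$ degenerations all eigenvalues exceed $g$, and none can tend to
$-\infty$ again. QED

\section{The proof of Proposition \ref{basic}: a growth rate which survives piercings.}

We prove the proposition for any linear motion, in the form
\begin{equation}\label{main}
\dot\theta\le-\theta^2-M\min_{a<b}w_{ab}.
\end{equation}

{\sc Saddle points.} Let $\Delta$ be the convex hull of $e_{10},\dots,e_{d0}$. By the
minimax theorem \cite{vN1}, for each real $f$ the bilinear function
$\langle(P-f)x,y\rangle$ has a saddle point on $\Delta\times\Delta$. Its value there is
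continuous in $f$, and decreases from $+\infty$ to $-\infty$ because
$\langle x,y\rangle\ge1/m_0$. Take $f$ so that the value is zero. We get $x,y\in\Delta$
with
\begin{equation}\label{saddle}
\langle(P-f)x,z\rangle\ \ge\ 0\ \ge\ \langle(P-f)z,y\rangle\qquad\text{for all }z\in K .
\end{equation}
Write $R_P(x,y)=\langle Px,y\rangle/\langle x,y\rangle$. Then \eqref{saddle} says that
$R_P(x,z)\ge f\ge R_P(z,y)$. Whenever it holds, therefore, $f=F(P)=R_P(x,y)$. We call
$(x,y)$ a saddle point of $P$. The function $F$ is Lipschitz, since $R_P$ is Lipschitz in
$P$ uniformly on $\Delta\times\Delta$.

{\sc Crossing a piercing.} If $n\in K$ is an eigenvector of $P$, then $x=y=n$ satisfies
\eqref{saddle} with $f$ the eigenvalue. Near a piercing the eigenvector $n(t)$ of Lemma
\ref{pole} lies in $K$. So $(d-1)\theta$ is the trace of $P(t)$ on $n(t)^\perp$, which is
smooth. If $d=2$, let $m(t)$ be a smooth unit vector orthogonal to $n(t)$. Then
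$\dot Xm=\theta Xm$ near the piercing and, by continuity, at it. There $Xn=0$, so
$\frac12\dot I=Xm\cdot\dot Xm=\theta I$. That is, $\theta=\dot r/r$.

{\sc Differentiating.} Let $t$ be a nondegenerate instant at which $F(P(t))$ is
differentiable. Let $x$ be the first member of a saddle point of $P(t)$. For small
$\eta>0$ let $y_\eta$ be the second member of a saddle point of $P(t+\eta)$. Then
$$F(P(t+\eta))-F(P(t))\ \ge\ R_{P(t+\eta)}(x,y_\eta)-R_{P(t)}(x,y_\eta).$$
Along a sequence $\eta\to0$ we have $y_\eta\to y$, and $(x,y)$ is a saddle point of
$P(t)$. So $\dot F\ge R_{\dot P}(x,y)$. For symmetric operators $S$ define the linear
functional
$$\ell(S)=\tr S-\frac{\langle Sx,y\rangle}{\langle x,y\rangle}.$$
We have $\ell(\mathrm{Id})=d-1$ and $\ell(P)=(d-1)\theta$. By \eqref{riccati},
\begin{equation}\label{twoterms}
(d-1)\dot\theta\le-\ell(A)-\ell(P^2).
\end{equation}

{\bf First term: $\ell(A)\ge(d-1)M\min w_{ab}$.} Let $e=e_{ab}$, and let $x',y'$ be the
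orthogonal projections of $x,y$ to $e^\perp$. Then
$$\ell(e\otimes e)=|e|^2\,\frac{\langle x',y'\rangle}{\langle x,y\rangle}.$$
The projection replaces the $a$th and $b$th entries by their mass-weighted mean and
leaves the others alone. If $0\notin\{a,b\}$, then $x'$ and $y'$ are again in $K$. If
$0\in\{a,b\}$, then the entries of $x'$ and $y'$ outside $\{a,b\}$ are nonnegative. The
remaining two entries are equal, and so are nonpositive. In either case every term of
$\sum m_cx'_cy'_c$ is nonnegative. Hence $\ell(e_{ab}\otimes e_{ab})\ge0$ for all pairs.
Now replace each $w_{ab}$ in \eqref{newton} by the smallest one, and use
\eqref{lagrange}.

{\bf Second term: $\ell(P^2)\ge\ell(P)^2/(d-1)$.} The difference of the two sides does
not change when a multiple of the identity is added to $P$. So assume $F(P)=0$. Then
$\ell(P)=\tr P$, and \eqref{saddle} gives
\begin{equation}\label{signs}
\langle Px,y\rangle=0,\qquad \langle Px,x\rangle\ge0\ge\langle Py,y\rangle .
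\end{equation}
Rescale $x,y$ to unit length, and choose an orthonormal basis of $L$ in which
$$x=(\cos\alpha,\sin\alpha,0,\dots,0),\qquad y=(\cos\alpha,-\sin\alpha,0,\dots,0).$$
Put $\beta=\sin^2\alpha/\cos2\alpha\ge0$. Then
$$\ell(S)=-\beta S_{11}+(1+\beta)S_{22}+\sum_{j\ge3}S_{jj}.$$
The equality in \eqref{signs} reads $(1+\beta)P_{11}-\beta P_{22}=0$. Multiplying it by
$P_{11}+P_{22}$ and rearranging gives
$$-\beta P_{11}^2+(1+\beta)P_{22}^2=(P_{11}+P_{22})^2-P_{11}P_{22}.$$
Since $(P^2)_{ii}=\sum_jP_{ij}^2$, we obtain the identity
\begin{align*}
\ell(P^2)={}&(P_{11}+P_{22})^2+\sum_{i,j\ge3}P_{ij}^2\\
&+(P_{12}^2-P_{11}P_{22})+(1-\beta)\sum_{j\ge3}P_{1j}^2+(2+\beta)\sum_{j\ge3}P_{2j}^2 .
\end{align*}
The first line is at least $(\tr P)^2/(d-1)$, by the Cauchy--Schwarz inequality for the
$d-1$ numbers $P_{11}+P_{22},P_{33},\dots,P_{dd}$. By \eqref{signs} the upper left
$2\times2$ block of $P$ is not definite, so $P_{12}^2-P_{11}P_{22}\ge0$. If $d=2$ the last
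two sums are empty. If $d>2$ then $\cos2\alpha\ge\frac13$ by \eqref{third}, which means
$\beta\le1$. So the second line is nonnegative.

Inserting the two estimates in \eqref{twoterms} gives \eqref{main}. QED

{\sc Other force laws.} The weights were arbitrary. So parts (a) and (b) of Theorem
\ref{thmB} will hold for any smooth attractive pair forces $m_am_bw_{ab}(q_b-q_a)$. In
(a) the time becomes $\pi(M\delta)^{-1/2}$, where $\delta$ is a positive lower bound for
the $w_{ab}$.

\section{Proofs of Theorems.}

\subsection{Any dimension.}

{\sc Proof of Theorem \ref{thmB}.} First take a linear motion, on an interval in which
every degeneration instant is a piercing. These instants are isolated, so $\theta$ is
locally Lipschitz on the whole interval and satisfies \eqref{main}. If all
$w_{ab}\ge c^{-3}$, put $\omega^2=M/c^3$. Then
$$\frac{d}{dt}\arctan(\theta/\omega)\le-\omega ,$$
so a compact interval of this kind is shorter than $\pi/\omega$. This is (a). Without any
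bound, $\theta$ is strictly decreasing and so is nonzero somewhere. Then
$\dot\theta\le-\theta^2$ makes it blow up in finite forward or backward time. This is (b).
For (c), note that $A\le\Omega^2=M/c'^3$ by \eqref{lagrange}. The run of piercings lasts
less than $\pi/\omega$. Cut it into $\lceil\Omega/\omega\rceil$ intervals shorter than
$\pi/\Omega$, and apply Lemma \ref{sturm}.

It remains to prove (a) and (b) for a solution lying in a fixed hyperplane $u^\perp$.
Suppose that every instant of the interval is a piercing. Pick a time $t_0$ in it and a
vector $n$ spanning $\ker X(t_0)$. Keeping the weights of the given solution, solve
$\ddot z=-Az$ with $z(t_0)=0$ and $\dot z(t_0)=n$. Then $\tilde X=X+u\otimes z$ solves
\eqref{newton}. Its angular momentum is constant, and vanishes at $t_0$ because
$X(t_0)n=0$. The kernel of $\tilde X^t(t_0)$ is $\R u$, and $\tilde X^tu=|u|^2z$ is not
identically zero. So $\tilde X$ is a linear motion. The image of $X$ is orthogonal to $u$,
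so $\ker\tilde X\subset\ker X$ at all times. Thus all degenerations of $\tilde X$ are
piercings, and the previous paragraph applies. QED

Theorem \ref{thmA} follows from the case $d=3$ of (a).

\subsection{Three bodies.}\label{three}
From now on $d=2$, and we scale the energy to $h=-1$. Any body may be called $0$. The
letters $c,C$ now denote positive constants which depend on the masses and on a
neighborhood $\mathcal W$ chosen below, but not on the solution.

We recall McGehee's blow-up \cite{McGehee}; see \cite{Chaotic,MM} for the planar problem.
Let $s$ be the point of the shape sphere which represents the triangle. Write
$U=\sum_{a<b} m_am_b/r_{ab}=\tilde U(s)/r$. Put $v=r^{1/2}\dot r$ and
$d\tau=r^{-3/2}dt$, and let a prime denote $d/d\tau$. At zero angular momentum,
\begin{equation}\label{blowup}
r'=rv,\qquad v'=\tfrac12|s'|^2-r,\qquad \nabla_{s'}s'=\nabla\tilde U-\tfrac12vs',
\end{equation}
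on the energy level
\begin{equation}\label{energy}
\tfrac12v^2+\tfrac12|s'|^2+r=\tilde U(s).
\end{equation}
These equations make sense at $r=0$. They have ten rest points, given by $r=0$, $s'=0$,
$v=\pm(2\tilde U)^{1/2}$, with $s$ one of the five central configurations. Let $E$ (with
$v>0$) and $E^*$ (with $v<0$) be the two whose shape is Euler's with body $0$ in the
middle. Time reversal exchanges them.

\begin{theorem}\label{structure}
For each neighborhood $\mathcal W$ of $\{E,E^*\}$ there is a constant $C$ with the
following property. If $t_1<\dots<t_N$ is a stutter of type $0$, then all but at most $C$
of the orbit arcs $[t_j,t_{j+1}]$ lie entirely in $\mathcal W$. If $N\ge C$, then
$\min r\le Ce^{-N/C}$ on $[t_1,t_N]$.
\end{theorem}

We prove this in section \ref{long}. To use it we need the classical linearization at
$E^*$ (compare \cite{Siegel,Chaotic}).

Scale Euler's configuration so that $r=1$. Its vector of positions is an eigenvector of
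$A$ with eigenvalue $\lambda=\tilde U$. The other eigenvalue $\nu$ belongs to the unit
vector $n\in K$ spanning $\ker X$. Comparing off-diagonal entries in
$A-\lambda=(\nu-\lambda)\,n\otimes n$ gives $w_{ab}-\lambda/M=-(\nu-\lambda)n_an_b$. Since
$w_{01}>w_{12}$ and $n_0<0<n_1,n_2$, we get $\nu>\lambda$. Let $\xi$ be arclength along
the equator of collinear shapes, measured from Euler's, and let $\zeta$ be the signed
distance to the equator. Expanding $U$ gives
$\tilde U=\lambda+\frac12(\lambda+2\nu)\xi^2-\frac12(\nu-\lambda)\zeta^2+\cdots$. With
$v_0=-\sqrt{2\lambda}$, the linearized equations at $E^*$ are
$$r'=v_0r,\qquad \xi''+\tfrac12v_0\xi'-(\lambda+2\nu)\xi=0,\qquad
\zeta''+\tfrac12v_0\zeta'+(\nu-\lambda)\zeta=0 .$$
The last equation has exponents $-\frac14v_0\pm(\frac98\lambda-\nu)^{1/2}$, both with
positive real part. So $E^*$ is hyperbolic, and its stable manifold lies in the invariant
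set $\zeta=\zeta'=0$ of collinear motions.

{\sc Proof of Theorem \ref{thmC}.} The estimate is contained in Theorem \ref{structure}.
Suppose a stutter is infinite, say in forward time, and take $\mathcal W$ small. By
Theorem \ref{structure} only finitely many of its arcs leave $\mathcal W$. So the orbit
eventually stays near $E$ or near $E^*$. It does so for an infinite $\tau$-time, since
syzygies are isolated. Near $E$ this is impossible, because $r>0$ and $r'=rv$. Near $E^*$
it puts the orbit on the stable manifold, so the solution is collinear. This case was
excluded. QED

{\sc Proof of Theorem \ref{thmD}.} Consider an orbit segment $0\le\tau\le T$ in a small
neighborhood of $E^*$, and let $D(\tau)$ be its distance from $E^*$. Its syzygies are the
zeros of $\zeta$, and all have type $0$. As $\zeta=\zeta'=0$ is invariant, $\zeta$ solves
the linearized equation with coefficients perturbed by $O(D)$. So
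$Y=\zeta'/\zeta+\frac14v_0$ satisfies
\begin{equation}\label{Y}
Y'=-Y^2+\lambda(\tfrac98-\kappa)+O\big(D\,(1+|Y|)\big).
\end{equation}
At each syzygy $Y$ jumps from $-\infty$ to $+\infty$.

Suppose $\kappa>9/8$. If the neighborhood is small then $Y'\le-c(1+Y^2)$, so syzygies
occur at bounded intervals of $\tau$. Euler's homothetic solution converges to $E^*$.
Hence noncollinear solutions close to it stay in the neighborhood as long as we please,
and have arbitrarily long stutters.

Suppose $\kappa\le9/8$. Since the rest point is hyperbolic,
$D\le C(e^{-c\tau}+e^{-c(T-\tau)})$. Define
$$B(\tau)=\frac1{2\tau}\quad(\tau\le T/2),\qquad
B(\tau)=-\frac1{2(T-\tau)}\quad(\tau>T/2).$$
Then $B'=-2B^2$, apart from one downward jump. The error in \eqref{Y} is exponentially
small away from the ends of the segment. So there is a $\tau_0$, independent of the
segment, such that on $[\tau_0,T-\tau_0]$ the equality $Y=B$ implies $Y'>B'$. After a
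syzygy in this interval $Y$ therefore stays above $B$, and the interval contains no second
syzygy. The two end intervals have length at most $\tau_0$, and contain boundedly many
syzygies by Lemma \ref{sturm}. So the segment has at most $C$ syzygies. By time reversal
the same is true near $E$. By Theorem \ref{structure} a stutter consists of boundedly
many such segments and boundedly many other arcs. Its length is therefore bounded.

Finally we check the two statements about masses. The ratio $\kappa$ does not depend on
the scale. If $m_1=m_2$, put the bodies at $0$ and $\pm1$. Then $\lambda=m_0+m_1/4$ and
$\nu=m_0+2m_1$, so $\kappa\le9/8$ means $m_0\ge\frac{55}4m_1$. In general, label and scale
so that $1=r_{02}\le r_{01}$. The relative acceleration of bodies $0$ and $2$ gives
$$\lambda=m_0+m_2+m_1(r_{12}^{-2}-r_{01}^{-2})\ge m_0-m_1,$$
while $\lambda+\nu=\tr A=\sum_{a<b}(m_a+m_b)r_{ab}^{-3}\le2M$. If $m_0\ge33(m_1+m_2)$ then
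$1+\kappa\le2M/(m_0-m_1)\le17/8$. QED

\section{Long stutters and Euler's triple collision.}\label{long}

We now prove Theorem \ref{structure}. Throughout a stutter $t_1<\dots<t_N$ of type $0$,
Proposition \ref{basic} gives
\begin{equation}\label{ric3}
\dot\theta\le-\theta^2-c\,r^{-3},\qquad \theta(t_j)=\dot r(t_j)/r(t_j).
\end{equation}
This will force a long stutter toward triple collision. First we must deal with binary
collisions, near which the blown-up phase space is not compact.

\subsection{A tight binary cannot stutter for long.}

\begin{lemma}\label{tight}
There are $\epsilon>0$ and an integer $k\ge3$ such that any stutter of type $0$ with more
than $k$ syzygies contains an instant at which all $r_{ab}\ge\epsilon r$.
\end{lemma}

{\sc Proof.} Suppose that $\min r_{ab}<\epsilon r$ throughout $[t_1,t_N]$, with $N\ge3$.
We bound $N$ when $\epsilon$ is small. Only one distance at a time can be this small, so
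the close pair is always the same. It is not $\{1,2\}$, since $r_{12}$ is the largest
distance at $t_1$. Say it is $\{0,1\}$. Put $z=q_1-q_0$, $\rho=|z|$ and $\mu=m_0+m_1$.
Let $y$ be the vector from the center of mass of the pair to $q_2$. Then
$\rho=O(\epsilon|y|)$, and
\begin{equation}\label{kepler}
\ddot z=-\frac{\mu z}{\rho^3}+O\Big(\frac{\epsilon^3}{\rho^2}\Big),\qquad
\frac12|\dot z|^2\le\frac{\mu+O(\epsilon)}{\rho},\qquad
A\le\frac{\mu+O(\epsilon^3)}{\rho^3}.
\end{equation}
The middle inequality holds because the total energy is negative.

\emph{The binary turns by less than $4\pi/3$.} Let $\psi=\arg z-\arg y$ and
$J=z\wedge\dot z$. Syzygies of type $0$ have $\psi\equiv\pi$, and those of type $1$ have
$\psi\equiv0$. So we may take $0<\psi<2\pi$, with $\psi(t_j)=\pi$. Zero total angular
momentum makes $y\wedge\dot y$ a negative constant multiple of $J$. Hence $\dot\psi=gJ$
for a smooth function $g\ge\rho^{-2}$. The torque equation is
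$$\dot J=-m_2\,\rho\,|y|\,\sin\psi\,\big(r_{12}^{-3}-r_{02}^{-3}\big).$$
For small $\epsilon$, the inequality $\cos\psi\ge\frac12$ implies $r_{12}<r_{02}$. Thus
$\dot J>0$ if $\psi\ge5\pi/3$, and $\psi$ has no interior maximum there. Likewise it has no
interior minimum with $\psi\le\pi/3$. We conclude that $\pi/3<\psi<5\pi/3$ on
$[t_1,t_N]$. So on any subinterval where $J\ne0$, the vector $z$ turns by less than
$4\pi/3$.

\emph{The binary is almost radial.} We claim that $J^2\le\mu\rho/100$ on $[t_2,t_{N-1}]$
if $\epsilon$ is small enough. Otherwise take counterexamples with $\epsilon\to0$.
Translate time and apply Kepler's scaling, so that the inequality fails at $t=0$ and
$\rho(0)=1$. The estimates \eqref{kepler} are unaffected. A subsequence of the initial
data converges to the data of a Kepler orbit with $J\ne0$ and nonpositive energy. This
orbit is an ellipse or a parabola. So it turns by more than $4\pi/3$ on some interval
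$[-T,T]$. Our solutions are $C^1$-close to it on $[-T,T]\cap[t_1,t_N]$, so that $J\neq0$
there. But by Rolle's theorem $J$ vanishes in $(t_1,t_2)$ and in $(t_{N-1},t_N)$. Hence
$[-T,T]\subset[t_1,t_N]$, which contradicts the previous paragraph.

\emph{Counting.} Put $p=\rho^{1/2}\dot\rho$. On $[t_2,t_{N-1}]$,
$$\rho^{3/2}\dot p=\tfrac12p^2-\mu+J^2/\rho+O(\epsilon^3)\le\tfrac12p^2-0.98\,\mu .$$
Let $p_0^2=1.9\,\mu$, with $p_0>0$. Where $|p|\le p_0$ we have
$\rho^{3/2}\dot p\le-0.03\,\mu$. So $[t_2,t_{N-1}]$ splits into three consecutive
intervals, possibly empty, on which $p>p_0$, then $|p|\le p_0$, then $p<-p_0$.

On the first, $\frac{d}{dt}\rho^{3/2}>\frac32p_0$. So
$\rho^{3/2}\ge\frac32p_0(t-t_*)$ for some $t_*$ just before that interval. Therefore
$$A\le\frac{1.01\,\mu}{\frac94\cdot1.9\,\mu\,(t-t_*)^2}\le\frac1{4(t-t_*)^2},$$
and Lemma \ref{sturm} allows at most two syzygies. The third interval is treated the same
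way. On the middle one $\int\rho^{-3/2}dt\le C$. Since
$\frac{d}{dt}\log\rho=p\rho^{-3/2}$, the distance $\rho$ stays within a bounded factor of
some number $\rho_0$. So this interval has length at most $C\rho_0^{3/2}$, and
$A\le C\rho_0^{-3}$ on it. Lemma \ref{sturm} bounds the number of its syzygies. QED

\subsection{Proof of Theorem \ref{structure}.}
Let $\mathcal C$ be the part of the blown-up energy level on which the shape satisfies
$r_{ab}/r\ge\epsilon$ for all pairs. It is compact by \eqref{energy}. Decrease $\epsilon$
so that $\mathcal C$ is a neighborhood of all ten rest points. Call an instant
\emph{loose} if the orbit is then in $\mathcal C$. By compactness and Lemma \ref{sturm}
there is a $\delta>0$ with the following property. On the $\tau$-interval of radius
$\delta$ about a loose instant, the solution exists, $r$ stays within a factor $2$ of its
value at that instant, and there are at most two syzygies. Call this interval the
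\emph{window} of the instant.

We may assume that $N$ is large. Cut $[t_3,t_{N-2}]$ into \emph{pieces} of $k$
consecutive arcs, discarding fewer than $k$ arcs at the end. By Lemma \ref{tight} we can
choose a loose instant $\sigma_i$ in the $i$th piece. The window of any loose instant of a
piece reaches less than two arcs beyond that piece, and so lies in $[t_1,t_N]$. If we take
at most one window from each piece, then no time is covered more than three times.

{\bf Step 1: each scale is visited a bounded number of times.} Fix $R>0$. By \eqref{ric3}
the function $\phi=\arctan(R^{3/2}\theta)$ decreases on $[t_1,t_N]$. If
$R\le r(\sigma_i)\le2R$, then the window of $\sigma_i$ lasts a time at least $cR^{3/2}$,
and on it
$$\dot\phi\le-R^{3/2}\,\frac{\theta^2+c(4R)^{-3}}{1+R^3\theta^2}\le-cR^{-3/2}.$$
So $\phi$ drops by a definite amount across this window. Its total drop is less than
$\pi$. Hence at most $C$ indices $i$ have $R\le r(\sigma_i)\le2R$, with $C$ independent of
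$R$. As $r$ is bounded on $\mathcal C$, summing over dyadic scales gives
\begin{equation}\label{count}
\#\{i: r(\sigma_i)\ge R\}\le C\big(1+\log^+(1/R)\big).
\end{equation}
Taking $R=\min r$ gives $\min r\le Ce^{-N/C}$.

{\bf Step 2: at small scales the collapse is monotone.} We claim that if $R_0$ is small,
and if $\sigma=\sigma_i$ has $R:=r(\sigma)\le R_0$ and $\theta(\sigma)\le0$, then
\begin{equation}\label{dissipation}
\dot r<0\ \text{ on }[\sigma,t_N],\qquad \int_{[\sigma,t_N]}|s'|^2\,d\tau\le C .
\end{equation}
Indeed, by \eqref{ric3} we have $\theta\le-cR^{-3/2}$ at the end of the window. Since
$\dot\theta\le-\theta^2$ and $\theta$ stays finite, $t_N-\sigma\le CR^{3/2}$. Also
$\theta(t_N)<0$, so $\dot I(t_N)<0$. The Lagrange--Jacobi identity reads $\ddot I=2U-4$,
and $U\ge1$. So $\ddot I\ge-2$, and hence $\dot I\le2(t_N-t)$ on $[\sigma,t_N]$. This
gives $I\le R^2+CR^3\le4R^2$ there. For small $R_0$ it follows that $U\ge4$, so that
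$\ddot I\ge U\ge c/r$. Thus $\dot I<0$ on all of $[\sigma,t_N]$.

Multiply $\ddot I\ge c/r$ by $-\dot I=-2r\dot r$ and integrate up to $t_N$. The result is
$\dot I^2\ge c\,(r-r_N)$, where $r_N=r(t_N)$. So
$$\int_{[\sigma,t_N]}r\,d\tau=\int_{r_N}^{R}\frac{2r^{1/2}\,dr}{|\dot I|}
\le C\int_{r_N}^{R}\frac{r^{1/2}\,dr}{(r-r_N)^{1/2}}\le CR .$$
Now integrate the equation for $v'$ in \eqref{blowup}. Since $v(t_N)<0$, we get
$\frac12\int|s'|^2d\tau\le|v(\sigma)|+CR$. As $v$ is bounded on $\mathcal C$, this proves
\eqref{dissipation}. If instead $\theta(\sigma)\ge0$, the same argument in reversed time
gives $\dot r>0$, and the same integral bound, on $[t_1,\sigma]$.

{\bf Step 3: monotone collapse stays near rest points.} Choose small disjoint open
neighborhoods of the ten rest points, with closures in $\mathcal C$, and let $\mathcal V$
be their union. We arrange that those of $E$ and $E^*$ lie in $\mathcal W$, and that the
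other eight contain no syzygy of type $0$. An orbit in $\{r=0\}$ along which $s'$ vanishes
for an interval of time is a rest point. So $\int_{-\delta}^{\delta}|s'|^2d\tau$ is
positive for initial conditions in the compact set
$(\mathcal C\setminus\mathcal V)\cap\{r=0\}$. After decreasing $R_0$, this integral is at
least some $\eta>0$ on $(\mathcal C\setminus\mathcal V)\cap\{r\le R_0\}$.

Among the $\sigma_i$ with $r(\sigma_i)\le R_0$, let $\sigma_-$ be the last with
$\theta\ge0$, and let $\sigma_+$ be the first with $\theta\le0$. If there is no such
instant, put $\sigma_-=t_1$, respectively $\sigma_+=t_N$. Since $\theta$ is strictly
decreasing, $\sigma_-\le\sigma_+$. Every $\sigma_i$ strictly between them has $r>R_0$. By
\eqref{count}, all but boundedly many pieces lie, together with the windows of all their
loose instants, in $[t_1,\sigma_-]$ or in $[\sigma_+,t_N]$. By Step 2, $r\le R_0$ on each
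of these pieces.

Suppose that such a piece does not lie entirely in $\mathcal V$. Then it has an instant in
$\mathcal C\setminus\mathcal V$: either $\sigma_i$ itself, or an instant on the boundary
of $\mathcal V$. The window of that instant contributes at least $\eta$ to
$\int|s'|^2d\tau$. By \eqref{dissipation} this happens for only boundedly many pieces.
Each remaining piece lies in one of the ten neighborhoods and contains a syzygy of type
$0$. So it lies in $\mathcal W$. QED

\section{Vistas and open questions.}

Every sequence that we exclude contains a long stutter. Our theorems therefore leave
untouched the homotopy question of \cite{MM}, in which repeated letters are cancelled in
pairs. They also give a forbidden \emph{finite} word only for three bodies with
$\kappa\le9/8$.

Q1. Is some finite word forbidden for three equal masses?

A natural candidate is $0^N1^N$ for large $N$. By Theorem \ref{structure}, a solution
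spelling this word would pass from near one Euler rest point to near another with a single
change of letter. Our inequality does not rule this out.

Q2. Can hypothesis \eqref{mass} be dropped for $d\ge3$?

It was used only for the sign of the coefficient $1-\beta$ in the second term.

Q3. Can a bounded zero angular momentum solution of the spatial four body problem repeat
one of the three convex letters forever?

The cone of affine relations for a convex letter has orthogonal edges, so the game of
Definition \ref{deftheta} is not available.

\begin{thebibliography}{99}

\bibitem{ACS} A. Albouy, H. E. Cabral and A. A. Santos, {\it Some problems on the
classical $n$-body problem}, Celestial Mech. Dynam. Astronom. {\bf 113} (2012), 369--375.

\bibitem{AC} A. Albouy and A. Chenciner, {\it Le probl\`eme des $n$ corps et les distances
mutuelles}, Invent. Math. {\bf 131} (1998), 151--184.

\bibitem{Devaney} R. Devaney, {\it Triple collision in the planar isosceles three body
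problem}, Invent. Math. {\bf 60} (1980), 249--267.

\bibitem{Fujiwara} T. Fujiwara, H. Fukuda, A. Kameyama, H. Ozaki and M. Yamada,
{\it Synchronised similar triangles for three-body orbit with zero angular momentum},
arXiv:math-ph/0404056.

\bibitem{LOSQ} M. Link, L. Osburg, M. Scholz and M. Quaschner, {\it Dropping three bodies:
moment of inertia and side ordering}, arXiv:2611.41774.

\bibitem{McGehee} R. McGehee, {\it Triple collision in the collinear three-body problem},
Invent. Math. {\bf 27} (1974), 191--227.

\bibitem{Chaotic} R. Moeckel, {\it Chaotic dynamics near triple collision}, Arch. Rational
Mech. Anal. {\bf 107} (1989), 37--69.

\bibitem{MM} R. Moeckel and R. Montgomery, {\it Realizing all reduced syzygy sequences in
the planar three-body problem}, Nonlinearity {\bf 28} (2015), 1919--1935.

\bibitem{MMV} R. Moeckel, R. Montgomery and A. Venturelli, {\it From brake to syzygy},
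Arch. Rational Mech. Anal. {\bf 204} (2012), 1009--1060.

\bibitem{Infinitely} R. Montgomery, {\it Infinitely many syzygies}, Arch. Rational Mech.
Anal. {\bf 164} (2002), 311--340.

\bibitem{Pants} R. Montgomery, {\it Fitting hyperbolic pants to a three-body problem},
Ergodic Theory Dynam. Systems {\bf 25} (2005), 921--947.

\bibitem{OnlyLagrange} R. Montgomery, {\it The zero angular momentum, three-body problem:
all but one solution has syzygies}, Ergodic Theory Dynam. Systems {\bf 27} (2007),
1933--1946.

\bibitem{Osc} R. Montgomery, {\it Oscillating about coplanarity in the 4 body problem},
arXiv:1811.00608.

\bibitem{vN1} J. von Neumann, {\it Zur Theorie der Gesellschaftsspiele}, Math. Ann.
{\bf 100} (1928), 295--320.

\bibitem{vN2} J. von Neumann, {\it A model of general economic equilibrium}, Rev. Econom.
Stud. {\bf 13} (1945), 1--9.

\bibitem{Siegel} C. L. Siegel, {\it Der Dreierstoss}, Ann. of Math. {\bf 42} (1941),
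127--168.

\bibitem{TM} K. Tanikawa and S. Mikkola, {\it A trial symbolic dynamics of the planar
three-body problem}, arXiv:0802.2465.

\bibitem{Ts1} A. Tsygvintsev, {\it On some collinear configurations in the planar
three-body problem}, arXiv:2211.02512.

\bibitem{Ts2} A. Tsygvintsev, {\it Velocity syzygies and bounding syzygy moments in the
planar three-body problem}, C. R. Math. {\bf 362} (2024), 1785--1791.

\end{thebibliography}
\end{document}
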